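\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PSW}{\operatorname{PSW}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Short Proofs for $p$-Mean Social Welfare in the High-Multiplicity
Setting: Few Item Types and Few Agent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Elbassioni recently proved three principal theorems on maximizing
the $p$-mean of additive utilities when the numbers of agents and items are
written in binary. The problem is NP-hard with two item types for rational
$p<1$, $p\ne0$, and with three for $p\in\{0,-\infty\}$. It has an FPTAS when
the number of item types is fixed. For finite $p<1$, it has a PTAS when the
number of agent types is fixed. We give short, self-contained proofs of all
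three theorems at full strength. Hardness for all finite orders, including
Nash welfare, comes from one convexity inequality. The FPTAS is a single
best-path computation, with no guessing and no repair step. The PTAS solves a
configuration program, rounds it once, and deals out the items cyclically. The
degree of its running time does not depend on the accuracy.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among agents, a standard measure of the
outcome is the $p$-mean of the agents' utilities. The orders $p=1$, $p=0$ and
$p=-\infty$ give utilitarian, Nash and egalitarian welfare. If many items or
many agents are alike, an instance can be described by listing each type once,
together with its multiplicity. A polynomial-time algorithm for this
description cannot afford to handle agents or items one at a time.

Nguyen and Elbassioni~\cite{NE} determined how the number of types governs the
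difficulty of this problem. We reprove their hardness theorem for few item
types and both of their approximation schemes. The statements are theirs. Our
contribution is the following proofs, which use none of their lemmas.

\begin{itemize}
\item \textbf{Hardness with few item types (Theorem~\ref{thm:hard}).}
The proof in~\cite{NE} analyzes $0<p<1$, $p<0$ and $p=0$ separately, each with
its own gap and rounding estimates. We express the welfare in all three cases
as a constant minus a sum of losses, and bound the losses by one lemma. We also
shorten the egalitarian reduction.

\item \textbf{An FPTAS for a fixed number of item types
(Theorem~\ref{thm:fptas}).}
The algorithm in~\cite{NE} rounds consumptions down, so it may hand out items
that do not exist. Anchor guesses and a repair phase are needed to take them
back. We round the \emph{remaining supply} down instead. Every solution is then
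feasible, and one inequality shows that a slightly shrunken optimum survives
the rounding.

\item \textbf{A PTAS for a fixed number of agent types
(Theorem~\ref{thm:ptas}).}
We control the rounding by counting, for each threshold, the items whose value
reaches it. One integral then bounds every agent's loss. This removes the
enumeration of supports in~\cite{NE}, and with it the dependence of the degree
of the running time on~$\varepsilon$.
\end{itemize}

Table~\ref{tab:compare} compares the ingredients. We do not revisit the
remaining material of~\cite{NE}, namely the \textsc{3-Partition} reduction for
one agent type and the exact algorithms derived from classical methods.

\begin{table}[t]
\centering\small
\begin{tabular}{l|p{6.7cm}|p{5.3cm}}
Result & Ingredients in~\cite{NE} & Ingredients here\\ \hline
Hardness & Two support inequalities, a separate Nash analysis, and
case-by-case rational approximation & One inequality
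(Lemma~\ref{lem:two}) and one rounding step\\ \hline
FPTAS & Sparse support, universal partition, flow test, bundle grid, anchors,
suffix certificates, and repair & Merging (Lemma~\ref{lem:blocks}) and
shrinking (Lemma~\ref{lem:path})\\ \hline
PTAS & Peeling, zero thresholds, flow test, support guessing, counting
fractional variables, and two batching procedures & One exchange
(Lemma~\ref{lem:scale}) and cyclic dealing (Lemma~\ref{lem:round})
\end{tabular}
\caption{The main ingredients of the original proofs and of ours.}
\label{tab:compare}
\end{table}

\section{Related Work}

Kouteck\'y and Zink~\cite{KZ} proved that high-multiplicity scheduling is
NP-hard with a constant number of job types. They let each machine encode one
source number, and they use blocker jobs, which resemble our medium items. The
reductions of~\cite{NE} likewise give every agent a choice between two intended
bundles. For $p\notin\{0,-\infty\}$, our instance is essentially theirs, and
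the analysis is what changes. Our Nash instance is different. Our egalitarian
instance is a simpler variant of their perturbed common price.

Averaging two integer vectors of equal parity is an idea of Eisenbrand and
Shmonin~\cite{ES}. Repeated halving of multiplicities appears in the work of
Jansen, Kahler, Pirotton and Tutas~\cite{JKPT}. The FPTAS of~\cite{NE} combines
these two devices to form blocks whose sizes are powers of two, and processes
the blocks from largest to smallest. We keep the blocks and their order, but
justify them directly and replace the dynamic program. Restricting the states
of a dynamic program to a sparse grid is classical; see Woeginger~\cite{W}.

For identical agents, Garg, Husi\'c, Murhekar and V\'egh~\cite{GHMV} gave a
PTAS for $p$-mean welfare. As reported in~\cite{NE}, the Nash case of
Theorem~\ref{thm:ptas} is due to Nguyen, Elbassioni and Rothe. Our proof draws
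on several ideas from scheduling. The exchange argument goes back to Alon,
Azar, Woeginger and Yadid~\cite{AAWY}, and a version of it is used
in~\cite{NE}. Configuration programs with few integer variables are used for
machine types by Jansen and Maack~\cite{JM}, who round them by flows, and by
Kones and Levin~\cite{KL}. Integral counts per size class with fractional items
appear in the work of Buchem, Rohwedder, Vredeveld and Wiese~\cite{BRVW}.
Rounding in sorted order follows Shmoys and Tardos~\cite{ST}.

Jansen, Ohnesorge and Schumacher~\cite{JOS} recently gave an exact algorithm
for generalized-mean welfare parameterized by both numbers of types. Each
theorem below leaves one of these numbers unrestricted, and we do not use their
result.

\section{Model and Notation}

Write $\N=\{0,1,\dots\}$. There are $K$ agent types and $q\ge1$ item types.
Agent type $k$ has $n_k\ge1$ members, and $n=\sum_kn_k$. Item type $j$ has
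$m_j$ copies, and $m=(m_1,\dots,m_q)$. A \emph{bundle} is a vector $x\in\N^q$.
Its utility for type $k$ is $u_k(x)=\sum_ju_{k,j}x_j$, where
$u_{k,j}\in\Q_{\ge0}$. All numbers are given in binary. Agents are
\emph{explicitly listed} if every $n_k$ equals $1$. Inequalities and
congruences between vectors hold coordinatewise.

An \emph{allocation} distributes all items, whereas a \emph{partial allocation}
may leave some over. Algorithms return allocations in \emph{compressed} form,
listing the bundles used by each type and how many agents receive each. Giving
all leftovers to one agent lowers no utility and adds at most one record, so
our algorithms only need to find partial allocations.

For a list $v$ of $n$ nonnegative numbers, let
$M_p(v)=(\frac1n\sum_iv_i^p)^{1/p}$. As usual, $M_0$ is the geometric mean,
$M_{-\infty}$ is the minimum, and $M_p(v)=0$ if $p\le0$ and some $v_i=0$. The
mean $M_p$ is monotone and positively homogeneous. The welfare $\PSW_p$ of an
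allocation is the $p$-mean of its utilities, and $\OPT_p$ is the largest
welfare. For finite $p$, put
\[
 \phi(z)=\frac{z^p-1}{p}\quad(p\ne0),\qquad \phi(z)=\log z\quad(p=0),
\]
with $\phi(0)=-\infty$ when $p\le0$. Then $\phi(1)=0$ and $\phi'(z)=z^{p-1}$.
Thus $\phi$ is increasing, concave for $p\le1$, and strictly concave for $p<1$.
In every case,
\begin{equation}\label{eq:mean}
 \phi(M_p(v))=\frac1n\sum_i\phi(v_i).
\end{equation}

\medskip\noindent\textbf{Scores and a grid.}
We use the standard fact that fixed rational powers and logarithms of positive
rationals, and exponentials of rationals in $[0,1]$, can be computed with error
$2^{-b}$ in time polynomial in $b$ and the length of the argument.

\begin{lemma}[Scores]\label{lem:score}
Fix $p\in\Q$. For rational $\delta\in(0,1/2]$, there is a function $\psi$ with
$\psi(0)=\phi(0)$ that maps positive rationals to rationals, is computable in
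time polynomial in the lengths of $\delta$ and its argument, and satisfies
\[
 \sum_i\psi(v_i)\ge\sum_i\psi(v_i')\quad\Longrightarrow\quad
 M_p(v)\ge(1-\delta)M_p(v')
\]
for all lists $v,v'$ of $n$ nonnegative rationals.
\end{lemma}

\begin{proof}
For $z>0$, the interval $[\phi((1-\delta)z),\phi(z)]$ has length at least
$\delta z\min\{z^{p-1},(z/2)^{p-1}\}$. Polynomially many bits of precision
therefore suffice to find a rational $\psi(z)$ in it. The hypothesis gives
$\sum_i\phi(v_i)\ge\sum_i\phi((1-\delta)v_i')$, and~\eqref{eq:mean} finishes
the proof.
\end{proof}

For an integer $L\ge1$, let $G_L=\{a2^e:a,e\in\N,\ a\le2L\}$. For $z\in\N$, let
$[z]_L$ be the largest element of $G_L$ that does not exceed $z$. Then
\begin{equation}\label{eq:grid}
 [z]_L=z\quad\text{if }z\le2L,\qquad\text{and always}\qquad
 [z]_L\ge(1-1/L)z.
\end{equation}
Indeed, for $z>2L$, choose $e$ with $L\le z/2^e<2L$ and round $z$ down to a
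multiple of $2^e$. Counting exponents for each $a$ shows that an interval
$[\alpha,\beta]$ with $0<\alpha\le\beta$ contains at most
$2L(1+\log_2(\beta/\alpha))$ points of $G_L$.

\section{Hardness Results}

\begin{theorem}[Few item types~\cite{NE}]\label{thm:hard}
Fix $p\in\Q\cup\{-\infty\}$ with $p<1$. Let $q=3$ if $p\in\{0,-\infty\}$, and
let $q=2$ otherwise. With $q$ item types, it is NP-hard to decide whether
$\OPT_p\ge\tau$, and it is NP-hard to compute an optimal allocation. This
remains true when the agents are explicitly listed and all item values, all
item multiplicities and $\tau$ are positive integers in binary.
\end{theorem}

Both reductions start from the following problem. We are given
$a_1,\dots,a_n\in\N$ with sum $A$, and integers $1\le t<n$ and $1\le T\le A$.
We must decide whether there is a \emph{solution}, that is, a set $I$ of
exactly $t$ indices with $\sum_{i\in I}a_i=T$. This is NP-hard: append $t$
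zeros to a \textsc{Subset Sum} instance with $t$ numbers. We create one agent
for each index $i$ and put $S=A+1$.

\subsection{All finite orders}

Fix a rational $p<1$, and let $g(z)=z-1-\phi(z)$. This function is convex and
nonnegative, and $g(1)=g'(1)=0$. Moreover, $g''(z)\ge(1-p)2^{p-2}$ on $(0,2]$.
By Taylor's theorem, there is a rational constant $\kappa\in(0,1]$ such that
$g(1\pm1/d)\ge\kappa/d^2$ for all $d\ge2$.

\begin{lemma}[Two bundles]\label{lem:two}
Let $d\ge2$ be an integer, let $r\ge1+1/d$, and let $x,y\in\N$. The loss
\[
 \Delta=g(x/d+ry)-y\,g(r)
\]
is zero if $(x,y)\in\{(d,0),(0,1)\}$. Otherwise, $\Delta\ge\kappa/d^2$.
\end{lemma}

\begin{proof}
The first claim is immediate, so consider any other pair. Put $z=x/d+ry$. If
$y=0$, then $|z-1|\ge1/d$, so $\Delta=g(z)\ge\kappa/d^2$. If $y\ge1$, then
$z\ge r$ and $x/d+y-1\ge1/d$. By convexity, the slope $\sigma(z)=g(z)/(z-1)$ is
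nondecreasing on $(1,\infty)$. Hence
\[
 \Delta\ge\sigma(r)\bigl(z-1-y(r-1)\bigr)=\sigma(r)\,(x/d+y-1)
 \ge\frac{\sigma(1+1/d)}d=g(1+1/d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard} for finite $p$]
Fix an integer constant $c\ge6$ with $1/c\le\phi(2)$, and put $Q=cS$. Let
$d_i=Q+a_i$ if $p\ne0$, and let $d_i=Q$ if $p=0$. Put $D=\sum_id_i$. Define
$r_i\in(1,2]$ by
\[
 \phi(r_i)=(S-a_i)/d_i.
\]
This is possible because the right side lies in $[1/d_i,1/c]$. Since $g\ge0$,
we have $r_i\ge1+\phi(r_i)\ge1+1/d_i$. Let $\lambda_i=(nd_i/D)^{1/p}$ if
$p\ne0$, and let $\lambda_i=1$ if $p=0$. We first analyze the following
instance with real values.
\[
\begin{array}{l|c|c|c}
 \text{Item type}&\text{Value to agent }i&\text{Copies if }p\ne0&
 \text{Copies if }p=0\\ \hline
 \text{Small}&\lambda_i/d_i&tQ+T&T\\
 \text{Large}&\lambda_ir_i&n-t&n-t\\
 \text{Medium}&(Q-a_i)/Q&\text{absent}&t
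\end{array}
\]

\medskip\noindent\textbf{The welfare identity.}
Consider an allocation of welfare $W>0$ in which agent $i$ has $x_i$ small,
$y_i$ large and $w_i$ medium items. Put $\tilde x_i=x_i+(Q-a_i)w_i$ and
$z_i=\tilde x_i/d_i+r_iy_i$. Agent $i$ has utility $\lambda_iz_i$.
By~\eqref{eq:mean} and the choice of $\lambda_i$, we have
$D\phi(W)=\sum_id_i\phi(z_i)$.

Let $\Delta_i\ge0$ be the loss of Lemma~\ref{lem:two} for
$(d_i,r_i,\tilde x_i,y_i)$. Using $\phi(z_i)=z_i-1-g(z_i)$ and
$r_i-g(r_i)=1+\phi(r_i)$, we get
\[
 d_i\phi(z_i)=\tilde x_i-d_i+(d_i+S-a_i)y_i-d_i\Delta_i .
\]
Apart from the term $-d_i\Delta_i$, the right side equals
\[
 x_i-Q-a_i+(Q+S)y_i\quad(p\ne0),\qquad
 x_i-a_i+Sy_i+(Q-a_i)(w_i+y_i-1)\quad(p=0).
\]
Summing over the agents and inserting the multiplicities gives
\begin{equation}\label{eq:identity}
 D\phi(W)=B+E-\sum_id_i\Delta_i,\qquad\text{where }B=T-A+(n-t)S.
\end{equation}
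Here $E=0$ if $p\ne0$, and $E=\sum_ia_i(1-w_i-y_i)\le A$ if $p=0$.

\medskip\noindent\textbf{The gap.}
Suppose that $I$ is a solution. Give each agent outside $I$ one large item.
Give each $i\in I$ either $Q+a_i$ small items (if $p\ne0$), or $a_i$ small
items and one medium item (if $p=0$). This uses exactly the supply, and $E$ and
all $\Delta_i$ vanish. Thus $D\phi(W)=B$.

Conversely, put $\gamma=\kappa/(2Q)<1$ and suppose that $D\phi(W)>B-\gamma$. We
claim that $I=\{i:y_i=0\}$ is a solution. If $p=0$, an agent with $w_i=y_i=0$
would have $z_i\le T/Q\le1/2$. This would give
$Q\Delta_i\ge Q\,g(1/2)>Q/6\ge A+1$, contradicting~\eqref{eq:identity}. There
are $n$ medium and large items in total, so for $p=0$ we must have $w_i+y_i=1$
for all $i$. Hence $E=0$ for every $p$.

Since $d_i\le2Q$, equation~\eqref{eq:identity} and Lemma~\ref{lem:two} now
force $(\tilde x_i,y_i)\in\{(d_i,0),(0,1)\}$ for all $i$. Counting large items
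gives $|I|=t$. Only members of $I$ hold small items, and each holds $Q+a_i$ of
them if $p\ne0$, or $a_i$ if $p=0$. Counting small items gives
$\sum_{i\in I}a_i=T$, which proves the claim.

We have $2\le B\le nS\le D/c$. Thus $\theta=\phi^{-1}(B/D)$ and
$\phi^{-1}((B-\gamma)/D)$ both lie in $[1,2]$, where $\phi'\le1$. Consequently,
a solution yields welfare $\theta$, while an allocation for which $\{i:y_i=0\}$
is not a solution has welfare at most $\theta-\gamma/D$.

\medskip\noindent\textbf{Integer data.}
Since $nd_i/D\in[1/2,2]$, all item values are at least some rational
$\mu=\Omega_p(1/Q)$. Put $M=\lceil(3+4/\mu)D/\gamma\rceil$. In polynomial time,
replace each item value $u$ by an integer in $[Mu,Mu+2]$, and choose an integer
$\tau\in[M\theta-2,M\theta]$. All these integers are positive.

By monotonicity and homogeneity, welfare $W$ becomes a number between $MW$ and
$(M+2/\mu)W$. A solution therefore yields welfare at least $\tau$. If
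$\{i:y_i=0\}$ is not a solution, the welfare is at most
\[
 (M+2/\mu)(\theta-\gamma/D)\le M\theta-M\gamma/D+4/\mu\le M\theta-3<\tau.
\]
So $\OPT_p\ge\tau$ exactly when a solution exists, and in that case every
optimal allocation displays one.
\end{proof}

\subsection{Egalitarian welfare}

\begin{proof}[Proof of Theorem~\ref{thm:hard} for $p=-\infty$]
Take three item types with the positive multiplicities $T$, $tS-T$ and
$n-t+A-T$. Give a bundle $(x,y,z)$ the \emph{price} $\pi=(S+1)x+y+Sz$, and give
agent $i$ the \emph{budget} $e_i=S(1+a_i)\le S^2$. The whole supply has price
$S(n+A)=\sum_ie_i$. Define the additive utilities
\[
 u_i(x,y,z)=\frac{S^2\pi+Sx-a_i(x+y)}{S^2e_i}.
\]
All item values are positive, and the threshold is $1$.

Given a solution $I$, assign $(a_i,S-a_i,0)$ to each $i\in I$ and $(0,0,1+a_i)$
to each $i\notin I$. This uses exactly the supply, and every utility is $1$.

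Conversely, suppose that every utility is at least $1$. A bundle with
$\pi\le e_i-1$ makes the numerator at most $S^2(e_i-1)+\pi<S^2e_i$. Hence each
agent's bundle costs at least her budget. Summing over the agents shows that it
costs exactly her budget.

For agent $i$, the equation $\pi=e_i$ says that $x+y=kS$ for some $k\in\N$ with
$k+x+z=1+a_i$. The inequality $u_i\ge1$ then reads $x\ge ka_i$. Thus
$k(1+a_i)\le1+a_i$. Either $k=0$ and $x=y=0$, or $k=1$ and $x=a_i$. Let $I$ be
the set of agents with $k=1$. Counting the first item type gives
$\sum_{i\in I}a_i=T$. Counting the first two types together gives $|I|=t$.

So $\OPT_{-\infty}\ge1$ exactly when a solution exists, and then every optimal
allocation displays one. Multiplying the values and the threshold by
$S^2\prod_ie_i$ makes them integers of polynomial length.
\end{proof}

\section{An FPTAS for a Fixed Number of Item Types}

\begin{theorem}[\cite{NE}]\label{thm:fptas}
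Fix $q$ and $p\in\Q\cup\{-\infty\}$, and let $K$ be arbitrary. Given an
instance and a rational $\varepsilon\in(0,1)$, one can compute a compressed
allocation of welfare at least $(1-\varepsilon)\OPT_p$. The running time is
polynomial in the binary length of the input (including $\varepsilon$) and in
$1/\varepsilon$, with degree depending only on $q$ and $p$.
\end{theorem}

\subsection{Algorithmic overview}

We group the agents into polynomially many blocks and give the same bundle to
all members of a block. The blocks are served from largest to smallest. After
each block, the remaining supply must lie on a sparse grid. The possible
sequences of remaining supplies are the paths of a small layered graph, and the
algorithm returns a best path.

\subsection{Merging agents into blocks}

A \emph{block} is a group of agents of one type. It is specified by its type
and its size.

\begin{lemma}[Merging]\label{lem:blocks}
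In polynomial time, one can split the agents into
$H\le2^q\sum_k(1+\log_2n_k)$ blocks, whose sizes are powers of two, so that
some optimal allocation is constant on every block.
\end{lemma}

\begin{proof}
Start with blocks of size $1$. For each type and for $b=1,2,4,\dots$ in turn,
do the following: while the type has more than $2^q$ blocks of size $b$, merge
two of them. If there are $N>2^q$ such blocks at first, this makes
$\lceil(N-2^q)/2\rceil$ merges and leaves $2^q-1$ or $2^q$ blocks of size $b$.
The counts can thus be computed directly from the binary numbers $n_k$, and the
bound on $H$ follows.

For $p\le1$, we use induction on the merges. Take an optimal allocation that is
constant on the current blocks. Among more than $2^q$ blocks of the same type
and size, two have bundles $x\equiv x'\pmod2$. Give both blocks the bundle
$(x+x')/2$. This consumes the same items and replaces two utilities by their
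average. The welfare does not decrease, by concavity of $\phi$ for finite $p$
and trivially for $p=-\infty$. Blocks of equal type and size are
interchangeable, so we may assume that these two are the ones being merged.

For $p>1$, pooling the items of each type's agents in the hands of one of them
does not decrease the sum of the $p$th powers of the utilities. Every type
retains a block of size $1$, which can play this role.
\end{proof}

\subsection{The graph of remaining supplies}

Order the blocks so that their sizes satisfy $b_1\ge\dots\ge b_H$. Then $b_h$
divides $b_{h-1}$. Put $\delta=1/\lceil2H/\varepsilon\rceil$ and $L=2H/\delta$.
The vertex layers are $R_0=\{m\}$ and
\[
 R_h=\bigl\{r\in\N^q:\ r\le m,\ \ r\equiv m\ (\mathrm{mod}\ b_h),\ \
 \lfloor r_j/b_h\rfloor\in G_L\text{ for all }j\bigr\}
 \qquad(1\le h\le H).
\]
Join $r\in R_{h-1}$ to $r'\in R_h$ whenever $r'\le r$, and label this arc
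$(r-r')/b_h$. The label is a bundle, because $r\equiv m\equiv r'\pmod{b_h}$. A
\emph{path} always runs from $R_0$ to $R_H$. Giving its $h$th label to every
member of block $h$ defines a partial allocation, since the consumptions
telescope to at most $m$.

\begin{lemma}[Shrinking]\label{lem:path}
If bundles $x_1,\dots,x_H$ satisfy $\sum_hb_hx_h\le m$, then there is a path
whose $h$th label is at least $(1-\delta)^Hx_h$ for every $h$.
\end{lemma}

\begin{proof}
We build the path one arc at a time. Each step may shrink coordinates of the
bundles not yet served, keeping at least a fraction $1-\delta$ of each. Before
step $h$, we are at a vertex $r\in R_{h-1}$, and the current bundles satisfy
$\sum_{i\ge h}b_ix_i\le r$. This holds initially with $r=m$.

Put $s=r-b_hx_h$, so that $s\equiv m\pmod{b_h}$ and $\sum_{i>h}b_ix_i\le s$.
Write $s_j=b_hz_j+\rho_j$ with $0\le\rho_j<b_h$, and set
$r_j'=b_h[z_j]_L+\rho_j$. Then $r'\in R_h$ and $r'\le s$, so the arc from $r$
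to $r'$ has label at least $x_h$.

It remains to fit the later bundles into $r'$. Nothing is needed in a
coordinate with $r_j'=s_j$. In any other coordinate,~\eqref{eq:grid} gives
$z_j>2L$ and $r_j'\ge(1-1/L)s_j$. In particular, $b_h<s_j/(2L)$. Replace
$x_{i,j}$ by $\lceil(1-\delta)x_{i,j}\rceil$ for all $i>h$. Since $b_i\le b_h$
and $\delta=2H/L$, the later blocks now need at most
\[
 (1-\delta)s_j+Hb_h\le\Bigl(1-\frac{2H}L+\frac H{2L}\Bigr)s_j
 \le\Bigl(1-\frac1L\Bigr)s_j\le r_j'
\]
items of type $j$. This restores the invariant. Each bundle is shrunk at most
$H$ times.
\end{proof}

\subsection{Approximation guarantee and running time}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
By Lemmas~\ref{lem:blocks} and~\ref{lem:path}, some path has welfare at least
$(1-\delta)^H\OPT_p$. Consider an arc into $R_h$, and let $v$ be the utility of
its label to a member of block $h$.

For finite $p$, give the arc weight $b_h\psi(v)$, allowing $-\infty$, and find
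a path of largest total weight. The weight of a path is the sum of $\psi$ over
all $n$ utilities. By Lemma~\ref{lem:score}, the path found has welfare at
least $(1-\delta)^{H+1}\OPT_p\ge(1-\varepsilon)\OPT_p$. For $p=-\infty$, give
the arc weight $v$ and find a path whose smallest weight is largest. This
maximizes the welfare over all paths.

Either path is found by one pass through the layers. As $L=O(H^2/\varepsilon)$,
each layer has
\[
 O_q\Bigl(\bigl(H^2\varepsilon^{-1}\log(2+\textstyle\max_jm_j)\bigr)^q\Bigr)
\]
vertices. The graph therefore has polynomial size, and all weights and path
sums have polynomial length. The output has at most $H+1$ records.
\end{proof}

\section{A PTAS for a Fixed Number of Agent Types}

\subsection{Statement}

\begin{theorem}[\cite{NE}]\label{thm:ptas}
Fix $K$, a rational $p<1$, and $\varepsilon\in(0,1)$, and let $q$ be arbitrary.
A compressed allocation of welfare at least $(1-\varepsilon)\OPT_p$ can be
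computed in time polynomial in the binary length of the instance.
\end{theorem}

Our proof also shows that the degree of the polynomial is independent of
$\varepsilon$. It uses two classical facts.
\begin{enumerate}
\item[(F1)] A bounded mixed-integer linear program of length $\ell$ with $d$
integer variables can be solved in time $f(d)\ell^{O(1)}$ for some function
$f$~\cite{Len,Kan}.
\item[(F2)] The incidence matrix of the union of two laminar families is
totally unimodular~\cite[Theorem~41.11]{Sch}. Hence a feasible, bounded linear
program in nonnegative variables with these rows and integer right-hand sides
has an integral optimum, which can be found in polynomial time.
\end{enumerate}
Here a family of sets is \emph{laminar} if any two members are disjoint or
nested.

\subsection{Algorithmic overview}

In an optimum, the agents of one type who hold several items have comparable
utilities. We guess their scale and describe them by constantly many
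configurations. A mixed-integer program chooses how many agents use each
configuration. We round its item variables and deal out the items cyclically.

Put $L=\lceil4/\varepsilon\rceil$ and $\delta=1/L$. Scale all values to
integers by a common factor, and replace each $u_{k,j}$ by $[u_{k,j}]_L$.
By~\eqref{eq:grid}, this costs at most a factor $1-\delta$ in welfare. From now
on, utilities and $\OPT_p$ refer to the rounded instance. The analysis assumes
$\OPT_p>0$, since otherwise every allocation is optimal.

\subsection{The structural lemma}

\begin{lemma}[One scale per type]\label{lem:scale}
There are an optimal partial allocation and powers of two
$\tau_1,\dots,\tau_K\ge1$ such that every agent of type $k$ either holds at
most one item or has utility in $[\tau_k,4\tau_k]$.
\end{lemma}

\begin{proof}
Take an optimum and discard all items that are worthless to their holders.
Suppose that an agent with at least two items has utility $U$, and another
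agent of her type has utility $U'<U/2$. Her least valuable item is worth some
$w\in(0,U/2]$. Passing it to the other agent gives utilities $U-w$ and $U'+w$,
both strictly between $U'$ and $U$. Strict concavity of $\phi$ contradicts
optimality.

Thus the utilities of the type-$k$ agents with at least two items are positive
integers within a factor $2$ of each other. Let $\tau_k$ be the largest power
of two not exceeding the least of them, or $1$ if there are no such agents.
\end{proof}

\subsection{The configuration formulation}

Add a dummy item type with $n$ copies and value $0$, so that an empty bundle
can be treated as a single item. The dummies are deleted from the output.

Enumerate all choices of powers of two
$1\le\tau_k\le\max\{1,\sum_jm_ju_{k,j}\}$. For one such guess, call $w\in G_L$
a \emph{large value} for type $k$ if $\delta\tau_k<w\le4\tau_k$. A
\emph{configuration} $C$ consists of a type $k(C)$ and the following data,
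where $k=k(C)$:
\begin{itemize}
\item a target $v_C\in[\tau_k,4\tau_k]$ that is a multiple of $\delta\tau_k$;
\item a count $c_{C,w}\in\{0,\dots,4L\}$ for each large value $w$ for type $k$.
\end{itemize}
Each type has at most $2L(1+\log_2(4L))$ large values, so the number of
configurations is bounded in terms of $K$ and $L$.

The integer variable $y_C\ge0$ counts the agents with configuration $C$. The
real variable $x_{C,j}\ge0$ counts the items of type $j$ that they hold
together. It is present only if $u_{k(C),j}\le4\tau_{k(C)}$. The real variable
$s_{k,j}\ge0$ counts the other agents of type $k$ whose only item has type $j$.
It is omitted if $p\le0$ and $u_{k,j}=0$. We maximize
\[
 \sum_C\psi(v_C)\,y_C+\sum_{k,j}\psi(u_{k,j})\,s_{k,j}
\]
subject to
\begin{align}
 \sum_Cx_{C,j}+\sum_ks_{k,j}&\le m_j&&\text{for all }j,\label{eq:supply}\\
 \sum_{C:\,k(C)=k}y_C+\sum_js_{k,j}&=n_k&&\text{for all }k,\label{eq:count}\\
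 \sum_{j:\,u_{k(C),j}=w}x_{C,j}&=c_{C,w}\,y_C
   &&\text{for all $C$ and all large $w$ for $k(C)$},\label{eq:large}\\
 \sum_ju_{k(C),j}\,x_{C,j}&\ge v_C\,y_C&&\text{for all }C.\label{eq:value}
\end{align}

\subsection{Rounding and reconstructing a compressed allocation}

\begin{lemma}[Cyclic dealing]\label{lem:round}
From a feasible solution $(y,x,s)$, one can compute in polynomial time a
compressed partial allocation of welfare at least $(1-\delta)M_p(v)$. Here $v$
is some list of $n$ numbers for which $\sum_i\psi(v_i)$ is at least the
objective value of $(y,x,s)$.
\end{lemma}

\begin{proof}
For $t>0$, let $N_C(t)=\sum_{j:\,u_{k(C),j}\ge t}x_{C,j}$. Keep $y$ fixed, and
maximize the objective over nonnegative $(x',s')$ that
satisfy~\eqref{eq:supply},~\eqref{eq:count} and
\begin{equation}\label{eq:prefix}
 \sum_{j:\,u_{k(C),j}\ge t}x'_{C,j}\ge\lfloor N_C(t)\rfloor
 \qquad\text{for all $C$ and $t>0$}.
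\end{equation}
Only the positive item values need to be considered as thresholds $t$. The
point $(x,s)$ is feasible. The rows~\eqref{eq:supply} have disjoint supports.
The supports of the rows~\eqref{eq:count} and~\eqref{eq:prefix} form disjoint
chains. By (F2), we obtain an integral $(x',s')$ whose objective value is at
least that of $(x,s)$.

Let $v$ contain $y_C$ copies of each $v_C$ and $s'_{k,j}$ copies of each
$u_{k,j}$. Hand out the single items as $s'$ prescribes. For each $C$ with
$y_C\ge1$, list the items counted by $(x'_{C,j})_j$ in nonincreasing order of
value, with equal item types together. Deal them cyclically to $y_C$ agents of
type $k=k(C)$. Among the first $P$ items, agent $a\in\{0,\dots,y_C-1\}$
receives
\begin{equation}\label{eq:deal}
 \lfloor P/y_C\rfloor+\mathbf 1[a<P\bmod y_C].
\end{equation}
By~\eqref{eq:prefix}, every such agent therefore receives at least
$\lfloor N_C(t)/y_C\rfloor$ items of value at least $t$.

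For $t>\delta\tau_k$, the number $N_C(t)/y_C$ is an integer
by~\eqref{eq:large}, because all item values lie in $G_L$. For
$t\le\delta\tau_k$, the floor loses less than $1$. The utility of a bundle is
the integral over $t>0$ of its number of items of value at least $t$. Using
\eqref{eq:value}, each agent's utility is thus at least
\[
 \int_0^\infty\Bigl\lfloor\frac{N_C(t)}{y_C}\Bigr\rfloor dt
 \ge\frac1{y_C}\sum_ju_{k,j}\,x_{C,j}-\delta\tau_k
 \ge v_C-\delta\tau_k\ge(1-\delta)v_C .
\]
This proves the welfare bound.

Finally, each bundle is determined by~\eqref{eq:deal} at the $O(q)$ positions
$P$ where an item type ends. The corresponding residues $P\bmod y_C$ cut the
agents into $O(q)$ intervals with identical bundles. These intervals and
bundles are computed by integer division.
\end{proof}

\subsection{Approximation analysis and running time}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
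Solve the program for every guess, and apply Lemma~\ref{lem:round} to a
solution of largest objective value. If no program is feasible, return any
allocation.

Consider the optimum and the guess from Lemma~\ref{lem:scale}. Represent the
agents with at most one item by the variables $s_{k,j}$. For every other agent,
of type $k$ say, record how many items of each large value she holds. She holds
at most $4L$ of each. As her target, take her utility rounded down to a
multiple of $\delta\tau_k$. It lies in $[\tau_k,4\tau_k]$ and is at least
$1-\delta$ times her utility. This gives a feasible solution with objective
value $\sum_i\psi(v_i')$ for a list $v'$ with $M_p(v')\ge(1-\delta)\OPT_p$.

The list $v$ of Lemma~\ref{lem:round} satisfies
$\sum_i\psi(v_i)\ge\sum_i\psi(v_i')$. By Lemma~\ref{lem:score}, the output has
welfare at least $(1-\delta)^3\OPT_p$. Including the initial rounding of
values, the approximation factor is $(1-\delta)^4\ge1-\varepsilon$.

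For an input of length $\ell$, there are $\ell^{O(K)}$ guesses. Each program
has a number of integer variables bounded in terms of $K$ and $L$. By (F1), the
total time is $f(K,p,\varepsilon)\,\ell^{O_{K,p}(1)}$ for some function $f$.
\end{proof}

\section{Conclusion}

The hardness theorem and the two approximation schemes of~\cite{NE} follow from
five elementary lemmas, together with standard rounding and linear programming
facts. The unified reduction also shows where Nash welfare differs from the
other finite orders. For $p\ne0$, rescaling an agent's utility changes how many
small items she should receive, and this lets her encode a source number. For
$p=0$, rescaling has no effect on the optimum, and the medium items take over
that role. Our arguments do not settle whether Nash welfare is NP-hard with
only two item types.

\end{document}
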